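\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Suf}{\operatorname{Suf}}

\title{Suffixes and the connectivity order of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Hohlweg and Zabrocki used connectivity sets to order a finitely
generated Coxeter group, and proved that this order is graded and that its
intervals are upper semimodular lattices. We give a simpler proof. The
supports of the elements below $v$ are exactly the supports of the suffixes
of $v$, and these sets are closed under unions. Both parts of the theorem
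follow from this observation, and so does the formula for the M\"obius
function.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{connectivity set} of a permutation $u\in\Sn_n$ consists of the
positions $i<n$ such that $u$ maps $\{1,\dots,i\}$ to itself. Bergeron,
Hohlweg and Zabrocki \cite{BHZ} write $u\leq v$ when cutting $v$ at these
positions and standardizing each block in place gives back $u$. For instance
$1342\leq 4231$, because $4|231$ standardizes to $1|342$. They extend this
order to Coxeter groups as follows.

Let $(W,S)$ be a Coxeter system with $S$ finite, with identity $e$ and length
function $\ell$. The group $W$ may be infinite. Put
$\Des(w)=\{s\in S:\ell(ws)<\ell(w)\}$. For $I\subseteq S$, let $W_I$ be the
subgroup generated by $I$, and let $X_I=\{w\in W:\Des(w)\cap I=\emptyset\}$.
The definition of the order rests on two textbook facts
\cite[Corollary 1.4.8, Propositions 2.4.1 and 2.4.4]{BB}.
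\begin{enumerate}
\item[(A)] All reduced words for $w$ use the same set $S(w)$ of letters,
called the \emph{support} of $w$. We have $w\in W_I$ if and only if
$S(w)\subseteq I$.
\item[(B)] There is exactly one factorization $w=w^Iw_I$ with $w^I\in X_I$
and $w_I\in W_I$. It satisfies $\ell(w)=\ell(w^I)+\ell(w_I)$.
\end{enumerate}

\begin{defin}[\cite{BHZ}]
The \emph{connectivity set} of $w\in W$ is $S\setminus S(w)$. We write
$u\leq v$ when $v_{S(u)}=u$.
\end{defin}

A finite lattice is \emph{upper semimodular} if, whenever two distinct
elements cover a common element, their join covers both of them. The purpose
of this note is to give a short proof of the main theorem of \cite{BHZ},
starting from (A) and (B) alone.

\begin{theorem}[{\cite[Theorem 2]{BHZ}}]\label{thm:main}
For every Coxeter system $(W,S)$ with $S$ finite:
\begin{enumerate}
\item $(W,\leq)$ is a graded poset, in which $w$ has rank $|S(w)|$;
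\item every interval $[u,v]$ is an upper semimodular lattice.
\end{enumerate}
\end{theorem}

Bj\"orner \cite[\S3]{Bj} showed that finite upper semimodular lattices are
shellable. As in \cite{BHZ}, this gives the following consequence.

\begin{cor}
Every interval of $(W,\leq)$ has a shellable, and therefore Cohen--Macaulay,
order complex.
\end{cor}

The same approach recovers the second result of \cite{BHZ}.

\begin{theorem}[{\cite[Theorem 4]{BHZ}}]\label{thm:mobius}
If $u\leq v$, then
\[
\mu(u,v)=\begin{cases}
(-1)^{|S(v)|-|S(u)|}&\text{if } S(u)=S(v)\setminus\Des(v^{S(u)}),\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one; the later study \cite{BCHT} of this poset refers to \cite{BHZ} for its
basic properties. That proof computes joins and meets
\cite[Lemma 12]{BHZ}, constructs elements between $u$ and $v$ from the
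descents of $v^{S(u)}$ \cite[Lemma 14]{BHZ}, and then classifies the covers
\cite[Proposition 15]{BHZ}. Theorem~\ref{thm:mobius} is obtained there from a
Galois connection, a description of its fibers, and a theorem of Rota.

We keep one idea from \cite[Lemma 12]{BHZ}, which is to consider the element
$v_{S(x)\cup S(y)}$. The new point is to let $x$ and $y$ be arbitrary
suffixes of $v$, whether or not they are below $v$ in the order. Suffixes grow
one letter at a time, so the computation that produces joins now produces the
grading as well. The formula for meets, the analysis of descents and the
classification of covers all drop out of the proof of
Theorem~\ref{thm:main}.

The supports of the suffixes of $v$ form an \emph{antimatroid}, and the way we
pass from closure under unions to ranks and semimodularity is standard in
that theory (see \cite[Lemma III.1.2]{KLS}), although we assume none of its
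results. Antimatroids were used by Armstrong \cite{A} for his sorting orders
on $W$. Closest to ours is the antimatroid of Reading and Speyer \cite{RS},
formed by the supports of those prefixes of an element that repeat no letter
and respect a given orientation of the Coxeter diagram.

The proofs are in \S\ref{se:main}, and \S\ref{se:example} contains an
example.

\section{Main Results}\label{se:main}

\subsection{Preliminaries}

Call a product in $W$ \emph{reduced} if its length is the sum of the lengths
of its factors. We say that $x$ is a \emph{suffix} of $v$ if $v=yx$ is a
reduced product for some $y$, that is, if $x$ is represented by a final
segment of some reduced word for $v$. Let $\Suf(v)$ be the set of suffixes of
$v$; its unique longest element is $v$. Concatenating reduced words shows
that
\[
x\in\Suf(v)\quad\Longrightarrow\quad
\Suf(x)\subseteq\Suf(v)\ \text{ and }\ S(x)\subseteq S(v).
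\]
The next lemma is a familiar property of the weak order (compare
\cite[\S2]{RS}).

\begin{lemma}\label{lem:suffix}
For $v\in W$ and $I\subseteq S$, we have $\Suf(v_I)=\Suf(v)\cap W_I$.
\end{lemma}

\begin{proof}
By (B), $v_I$ is a suffix of $v$ with support contained in $I$, and hence so
is each of its suffixes. Conversely, let $v=yx$ be reduced with $x\in W_I$.
Then $v=y^I\cdot y_I\cdot x$ is reduced, and uniqueness in (B) gives
$v_I=y_I\cdot x$. So $x$ is a suffix of $v_I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $v\in W$, we order by inclusion the family
\[
\A(v)=\{S(x):x\in\Suf(v)\}.
\]

\begin{prop}\label{prop:model}
The relation $\leq$ is a partial order with least element $e$. For every
$v\in W$, the family $\A(v)$ is closed under unions, and $w\mapsto S(w)$ is a
poset isomorphism from $[e,v]$ onto $\A(v)$, with inverse $I\mapsto v_I$.
\end{prop}

\begin{proof}
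Clearly $e\leq v$ and $v\leq v$. If $u\leq v$, then $u$ is a suffix of $v$,
which gives antisymmetry and $S(u)\subseteq S(v)$. Suppose that $w\leq v$ and
$S(u)\subseteq S(w)$. By Lemma~\ref{lem:suffix},
\[
\Suf(w_{S(u)})=\Suf(v)\cap W_{S(w)}\cap W_{S(u)}=\Suf(v_{S(u)}).
\]
Hence $w_{S(u)}=v_{S(u)}$, so that $u\leq w\Leftrightarrow u\leq v$. The
forward implication gives transitivity, and the backward one shows that
$w\mapsto S(w)$ is an order embedding of $[e,v]$ in $\A(v)$.

Now let $x,y\in\Suf(v)$ and $I=S(x)\cup S(y)$. By Lemma~\ref{lem:suffix},
both $x$ and $y$ are suffixes of $v_I$, so $I\subseteq S(v_I)\subseteq I$.
Thus $S(v_I)=I$, which shows that $I\in\A(v)$ and that $v_I\leq v$. The case
$x=y$ shows that the embedding is onto, with the stated inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $v$ cover $u$, so that $S(v)$ covers $S(u)$ in $\A(v)$. Read a
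reduced word for $v$ from right to left, up to and including the first letter
$s\notin S(u)$. The suffix $x$ obtained in this way satisfies
\[
S(u)\cup\{s\}=S(u)\cup S(x)\in\A(v),
\]
and therefore $S(v)=S(u)\cup\{s\}$. So $w\mapsto|S(w)|$ is a rank function.
Moreover, if $t\in S\setminus S(w)$, then $t\in X_{S(w)}$ and $w<tw$. Hence
all maximal chains of $W$ have the same length $|S|$.

(2) The interval $[u,v]$ is isomorphic to $\{I\in\A(v):I\supseteq S(u)\}$.
This family is finite, has a least member and is closed under unions, so it
is a lattice whose join is the union. By (1), two distinct covers of a member
$I$ have the form $I\cup\{s\}$ and $I\cup\{t\}$. Their join $I\cup\{s,t\}$
covers both.
\end{proof}

\begin{remark}
An antimatroid is a nonempty family of subsets of a finite set, closed under
unions, in which every nonempty member contains a member with one element
fewer. We have just seen that $\A(v)$ is one. By a theorem of Edelman
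\cite[Theorem 3.3]{E}, the lattices of antimatroids are exactly the finite
\emph{join-distributive} lattices, a class closed under taking intervals. So
every interval $[u,v]$ is join-distributive, which is stronger than being
upper semimodular.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:mobius}}

We identify the atoms of $[u,v]$, and then carry out the usual computation of
the M\"obius function of an antimatroid (see \cite{EJ} for its dual form).

\begin{proof}[Proof of Theorem~\ref{thm:mobius}]
Put $I=S(u)$ and $D=\Des(v^I)$. The product $v=v^Iu$ is reduced, and
$D\cap I=\emptyset$. We claim that for $s\in S\setminus I$,
\begin{equation}\label{eq:atoms}
I\cup\{s\}\in\A(v)\quad\Longleftrightarrow\quad s\in D.
\end{equation}
If $s\in D$, then $su$ is a suffix of $v$ with support $I\cup\{s\}$. If
$s\notin D$, then $v^I\in X_{I\cup\{s\}}$, so $v_{I\cup\{s\}}=u$ by (B). This
element does not have support $I\cup\{s\}$, so $I\cup\{s\}\notin\A(v)$ by
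Proposition~\ref{prop:model}. This proves \eqref{eq:atoms}. Taking unions, we
get $I\cup K\in\A(v)$ for every $K\subseteq D$.

For $z\in[u,v]$, let $m(z)=(-1)^{|S(z)\setminus I|}$ if
$S(z)\subseteq I\cup D$, and let $m(z)=0$ otherwise. Then $m(u)=1$. If
$u<w\leq v$, then $[u,w]$ contains a cover of $u$, so
$D\cap S(w)\neq\emptyset$ by Theorem~\ref{thm:main}(1) and \eqref{eq:atoms}.
Proposition~\ref{prop:model} now gives
\[
\sum_{z\in[u,w]}m(z)=\sum_{K\subseteq D\cap S(w)}(-1)^{|K|}=0.
\]
These are the relations that define $\mu(u,\cdot)$, so $\mu(u,v)=m(v)$.
Finally, $S(v)\subseteq I\cup D$ holds exactly when $I=S(v)\setminus D$.
\end{proof}

For $u=v$ the condition in Theorem~\ref{thm:mobius} always holds, since
$v^{S(v)}=e$. For $u=e$ it reads $S(v)\subseteq\Des(v)$, which holds if and
only if $W_{S(v)}$ is finite and $v$ is its longest element
\cite[Proposition 2.3.1]{BB}. This is the description of $\mu(e,v)$ given in
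\cite{BHZ}.

\section{Example: an interval in type $A$}\label{se:example}

Take $W=\Sn_4$, generated by $a=(1,2)$, $b=(2,3)$ and $c=(3,4)$. The reduced
words for $v=4231$ are
\[
abcba,\quad acbca,\quad cabca,\quad acbac,\quad cabac,\quad cbabc.
\]
Their final segments have seven different supports, which correspond to the
seven elements of $[e,v]$:
\[
\begin{array}{c|ccccccc}
I\in\A(v)&\emptyset&\{a\}&\{c\}&\{a,b\}&\{a,c\}&\{b,c\}&\{a,b,c\}\\ \hline
v_I&1234&2134&1243&3124&2143&1342&4231
\end{array}
\]
The suffix $cba$ is not below $v$, since it has full support and differs from
$v$; only its support matters. Here $\Des(v)=\{a,c\}\neq S(v)$, so
$\mu(e,v)=0$. The family $\A(v)$ contains $\{a,b\}$ and $\{b,c\}$ but not
$\{b\}$. This accounts for the failure of lower semimodularity observed for
this interval in \cite{BHZ}.

\end{document}
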